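\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\saw}{saw}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{D_\varphi}
\newcommand{\ug}{|\nabla_0\varphi|}

\title{A reduction principle for composition operators\\ and Reshetnyak-class mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
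\begin{document}
\maketitle

\begin{abstract}
We compute the norm of the composition operator $\varphi^*u=u\circ\varphi$ of homogeneous Sobolev spaces for a measurable mapping $\varphi$ of a metric measure space into a separable metric space. Neither injectivity, continuity, doubling, nor a Poincar\'e inequality is assumed, and the gradients are measured in general function lattices. The norm equals that of the pull-back of all measurable $1$-forms. For injective mappings it is the norm of the weighted substitution $g\mapsto\ug\,(g\circ\varphi)$. For arbitrary mappings of a domain in a Carnot group these two norms are equivalent, and we find the best constant. We deduce an exact formula for the norm of $\varphi^*:L^1_p\to L^1_q$ without injectivity, as well as necessary and sufficient conditions for boundedness in Musielak--Orlicz--Sobolev spaces and, for homeomorphisms, in Sobolev--Lorentz spaces.
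\end{abstract}

\tableofcontents

\section{Introduction}

Pavlov and Vodopyanov \cite{PV} characterized the Reshetnyak-class homeomorphisms of a domain $\Omega$ in a Carnot group $\G$ onto a metric space $Y$ by means of the composition operator
\begin{equation}\label{LipOp}
\varphi^*:\Lip(Y)\to L^1_q(\Omega),\quad \varphi^*u=u\circ\varphi,\quad 1\le q<\infty.
\end{equation}
They attach to it the function of open sets $V\subset Y$
\begin{equation}\label{Phi}
\Phi(V)=\sup\Big\{\int_\Omega|\nabla_h(u\circ\varphi)|^q\,dx\ \Big|\ \Lip(u)\le1,\ \dist(\spt u,Y\setminus V)>0\Big\}.
\end{equation}
With $\ug$ denoting the upper gradient\footnote{The definitions are collected in Section~\ref{prelim}.} of $\varphi$, their main result reads as follows.

\begin{theorem}[{\cite[Theorem 4.1]{PV}}]\label{old}
If a homeomorphism $\varphi$ of $\Omega$ onto $Y$ induces the bounded operator \eqref{LipOp}, then $\varphi\in L^1_q(\Omega;Y)$ and $\Phi(\varphi(U))=\int_U\ug^q\,dx$ for all open $U\subset\Omega$. In particular, $\|\varphi^*\|=\|\,\ug\mid L_q(\Omega)\|$.
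\end{theorem}

For homeomorphisms between domains of $\G$, the same article identifies the norm of $\varphi^*:L^1_p\to L^1_q$, $q\le p<\infty$, with a norm of the distortion function. This sharpens \cite{VU98} and extends the Euclidean result of \cite{V22}. Homeomorphisms of Riemannian manifolds and of metric measure spaces are studied in \cite{V25} and \cite{W,MU,VS,Sb}, and boundedness criteria for noninjective mappings of Euclidean domains appear in \cite{VU02}.

The inclusion $\varphi\in L^1_q(\Omega;Y)$ in Theorem~\ref{old} is now known to hold without injectivity. After the work on curves in \cite{OT,Ba} and Pavlov's work on planar domains (reported in \cite{T}), it was proved by Tyulenev \cite{T} for doubling spaces with a Poincar\'e inequality and $q>1$, and by Oleinik \cite{O} for $q\ge1$ under finite-dimensionality assumptions. These theorems do not give the value of $\Phi$ or of $\|\varphi^*\|$. Furthermore, all the results mentioned concern Lebesgue norms of gradients. For particular Orlicz, Lorentz, and rearrangement-invariant norms, necessary conditions and sufficient conditions on Euclidean homeomorphisms are obtained in \cite{HK,HKM,Kl,Me}.

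In this article we determine the best constant $\|\varphi^*\|$ in the inequality
\begin{equation}\label{mainineq}
\|\,|\nabla(u\circ\varphi)|\mid E\|\le C\,\|\lip u\mid F\|.
\end{equation}
Here $\varphi$ is a measurable mapping of an arbitrary metric measure space $\Omega$ into a separable metric space $Y$, while $E$ and $F$ are function lattices on $\Omega$ and $Y$. The operator \eqref{LipOp} corresponds to $E=L_q$ and the supremum norm $F$. We compare $\varphi^*$ with the weighted substitution
$$
T_\varphi:F\to E,\qquad T_\varphi g=\ug\cdot(g\circ\varphi),
$$
which involves no differentiation of its argument. The main result, Theorem~\ref{main}, states the following under a Vitali--Carath\'eodory type condition on $F$.
\begin{itemize}
\item[(1)] Inequality \eqref{mainineq} extends from the differentials $du$ to all measurable $1$-forms on $Y$ with the same constant.
\item[(2)] If $\varphi$ is injective outside a null set, then $\|\varphi^*\|=\|T_\varphi\|$.
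\item[(3)] If $\Omega$ is a domain in a Carnot group of homogeneous dimension $\nu$ and $E$ is normed, then $\|\varphi^*\|\le\|T_\varphi\|\le\varkappa\|\varphi^*\|$ without injectivity. Here $\varkappa=\nu$ for abelian groups and $\varkappa=\nu-1$ for all others, and this constant is optimal.
\end{itemize}
The condition on $F$ cannot be dropped (Example~\ref{counter}). Theorem~\ref{relaxed} gives the version of (2) and (3) which holds for every normed lattice $F$.

Section~\ref{appl} turns this into explicit statements. Theorem~\ref{Leb} shows that $\Phi$ is always the restriction of a Borel measure, identifies this measure, and expresses through it the norm of $\varphi^*:L^1_p\to L^1_q$ for all finite $p$ and $q$. It contains Theorem~\ref{old}. For a Sobolev mapping with finite distortion between domains of $\G$, of any multiplicity, the formula becomes
$$
\|\varphi^*\|=\|H_q\mid L_\sigma\|,\qquad
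H_q(y)^q=\sup_{|\xi|=1}\sum_{x\in\varphi^{-1}(y)}\frac{|D_h\varphi(x)^{T}\xi|^q}{|\det\widehat D\varphi(x)|},\qquad \frac1\sigma=\frac1q-\frac1p\ge0;
$$
see Corollary~\ref{explicit} for the precise statement. Theorems~\ref{Orl} and~\ref{Lor} give the criteria for Musielak--Orlicz and Lorentz norms.

The key step is Lemma~\ref{real}. It is akin to Alberti's Lusin-type theorem for gradients \cite{Al}, but prescribes the differential only up to sign and therefore loses nothing in its size. The folding of Lipschitz functions used there is the device of \cite[Lemmas 4.2 and 4.3]{PV}. We apply it on Borel sets and under a pointwise constraint, which makes the differentiation of set functions unnecessary. Claim (3) also relies on a theorem of De~Philippis and Rindler \cite{DPR}.

\section{Preliminaries}\label{prelim}

\subsection{Carnot groups and metric measure spaces}

We use the notation of \cite[Section 2]{PV}. A Carnot group $\G$ carries the Carnot--Carath\'eodory metric $d_{cc}$ and the Haar measure $dx$ with $|B(x,r)|=r^\nu$. The fields $X_1,\dots,X_n$ form an orthonormal basis of the horizontal space $\mathfrak g_1$, and $\nabla_hf=(X_1f,\dots,X_nf)$. The horizontal coordinates $x_1,\dots,x_n$ are homomorphisms $\G\to\R$ with $X_ix_j=\delta_{ij}$. We have $n=\nu$ if $\G$ is abelian and $n<\nu$ otherwise. Put
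$$
\varkappa=\varkappa(\G)=\begin{cases}\nu&\text{if $\G$ is abelian},\\ \nu-1&\text{otherwise}.\end{cases}
$$

By a \emph{metric measure space} we mean a separable metric space $\Omega$ with a completed locally finite Radon measure $\mu$ which is positive on balls. Fix any $s\in[1;\infty)$. Let $S(\Omega)$ consist of the functions equal a.e.\ to a function of the Newtonian class $N^{1,s}_{\rm loc}(\Omega)$, and let $|\nabla f|$ be the minimal $s$-weak upper gradient \cite{HKST}. For a domain $\Omega\subset\G$ we take $d\mu=dx$, $S(\Omega)=W^1_{1,{\rm loc}}(\Omega)$, and $|\nabla f|=|\nabla_hf|$. The space $L^1_q(\Omega)$ consists of all $f\in S(\Omega)$ with $|\nabla f|\in L_q(\Omega)$.

The gradient is local \cite[Section 6.3]{HKST}, \cite[Proposition 3.1]{PV}: for $f,g\in S(\Omega)$ and $a,b\in\R$,
\begin{equation}\label{loc0}
|\nabla f|=|a|\,|\nabla g|\quad\text{a.e.\ on }\{f=ag+b\}.
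\end{equation}
Outside Remark~\ref{upper}, this is the only property of the gradient that we use on general spaces. We write $\varphi_\#$ for the push-forward of measures, and agree that $0\cdot\infty=0$ and $\dist(\cdot,\varnothing)=\infty$.

\subsection{Admissible mappings and forms}

Throughout, $(Y,d)$ is a separable metric space. Denote by $\Lip_b(Y)$ the space of Lipschitz functions with bounded support. The slope
$$
\lip u(y)=\limsup_{z\to y}\frac{|u(z)-u(y)|}{d(z,y)}
$$
of a locally Lipschitz function, set to zero at isolated points, is a Borel function. On a domain in a Carnot group $\lip u=|\nabla_hu|$ a.e.\ by Pansu's theorem \cite{P}. An $L$-Lipschitz function $v$ agrees on any given ball with an $L$-Lipschitz function of class $\Lip_b(Y)$: truncate $v$ between $\pm L(R-d(\cdot,y_0))^+$ with $R$ large.

\begin{definition}
A measurable mapping $\varphi:\Omega\to Y$ is \emph{admissible} if $u\circ\varphi\in S(\Omega)$ for all $u\in\Lip_b(Y)$.
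\end{definition}

This only says that the left-hand side of \eqref{mainineq} is defined. Let $\varphi$ be admissible and let $u$ be locally Lipschitz. By McShane's extension theorem, $Y$ is covered by countably many open sets $U_j$ on which $u$ agrees with some $u_j\in\Lip_b(Y)$. Put $\D u=|\nabla(u_j\circ\varphi)|$ on $\varphi^{-1}(U_j)$. By \eqref{loc0} this function is well defined a.e., equals $|\nabla(u\circ\varphi)|$ whenever $u\circ\varphi\in S(\Omega)$, and satisfies
\begin{equation}\label{loc}
\D u=|a|\,\D v\quad\text{a.e.\ on }\varphi^{-1}(\{u=av+b\}).
\end{equation}

The \emph{upper gradient} $\ug:\Omega\to[0;\infty]$ is the least measurable function which majorizes a.e.\ each $\D v$ with $\Lip(v)\le1$. Since $\mu$ is $\sigma$-finite, there is a sequence $\{v_l\}$ such that
\begin{equation}\label{seq}
\ug=\sup_l\D v_l\ \text{ a.e.},\qquad v_l\in\Lip_b(Y),\quad\Lip(v_l)\le1.
\end{equation}
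A mapping belongs to the \emph{Reshetnyak class} $L^1_q(\Omega;Y)$ if $u\circ\varphi\in L^1_q(\Omega)$ for all $u\in\Lip(Y)$ and $\ug\in L_q(\Omega)$.

\begin{lemma}\label{dec}
Let $u$ be locally Lipschitz and $c>0$. The set $\{\lip u<c\}$ splits into countably many Borel sets, on each of which $u$ agrees with a $c$-Lipschitz function defined on $Y$. Consequently, if $\varphi$ is admissible and $\ug<\infty$ a.e., then
\begin{equation}\label{chain}
\D u\le\ug\cdot(\lip u)\circ\varphi\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The closed sets $\{y\mid |u(y)-u(z)|\le c\,d(y,z)\text{ for all }z\in B(y,1/k)\}$, $k\in\mathbb N$, cover $\{\lip u<c\}$. Cut the $k$th set into Borel pieces of diameter less than $1/k$ and extend $u$ from each piece by McShane's theorem. This proves the first claim. By \eqref{loc}, $\D u\le c\ug$ a.e.\ on $\varphi^{-1}(\{\lip u<c\})$. Letting $c$ run over the positive rationals gives \eqref{chain}.
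\end{proof}

\begin{definition}
A \emph{form} on $Y$ is a formal finite or countable sum $\omega=\sum_i\chi_{A_i}dv_i$, where the $A_i$ are disjoint Borel sets and the $v_i$ are locally Lipschitz functions. The lengths of $\omega$ and of its pull-back are
$$
|\omega|=\sum_i\chi_{A_i}\lip v_i,\qquad|\varphi^*\omega|=\sum_i(\chi_{A_i}\circ\varphi)\,\D v_i.
$$
\end{definition}

If $g\ge0$ is a simple Borel function taking the value $a_j$ on $B_j$, put $g\omega=\sum_{i,j}\chi_{A_i\cap B_j}d(a_jv_i)$. Then $|g\omega|=g|\omega|$ and $|\varphi^*(g\omega)|=(g\circ\varphi)|\varphi^*\omega|$.

\subsection{Function lattices}

A \emph{function lattice $E$ on $\Omega$} is given by a monotone positively homogeneous functional $\|\cdot\mid E\|$, with values in $[0;\infty]$, on the classes of measurable functions $\Omega\to[0;\infty]$. We require that it vanish only at zero and have the Fatou property: $f_k\uparrow f$ a.e.\ implies $\|f_k\mid E\|\uparrow\|f\mid E\|$. Then functions of finite norm are finite a.e., and
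$$
\|\liminf f_k\mid E\|\le\liminf\|f_k\mid E\|.
$$

A \emph{function lattice $F$ on $Y$} is given by a monotone positively homogeneous functional $\|\cdot\mid F\|$ on the Borel functions $Y\to[0;\infty]$ which is finite on the characteristic functions of balls. No measure on $Y$ is needed. A lattice is \emph{normed} if its functional is subadditive.

\begin{definition}
The lattice $F$ is \emph{regular} if, for every ball $B$ and every bounded Borel function $g\ge0$ vanishing outside $B$, there are lower semicontinuous functions $G_k\ge0$ with $G_k>g$ on $B$ and $\|G_k\mid F\|\to\|g\mid F\|$.
\end{definition}

\begin{example}\label{reg}
The lattice $\ell_\infty(Y)$ with the norm $\sup g$ is regular: take $G_k=\sup g+1/k$.

Let $\lambda$ be a Borel measure on $Y$, finite on balls. The Vitali--Carath\'eodory theorem provides bounded lower semicontinuous functions $G_k$ which vanish outside $B$, exceed $g$ on $B$, and decrease to $g$ $\lambda$-a.e. Their norms converge to that of $g$ in $L_p(\lambda)$ and in the Lorentz spaces $L_{p,r}(\lambda)$, where $p<\infty$ and $r\le\infty$, as well as in the Musielak--Orlicz spaces of Subsection~\ref{secOrl}. Hence all these lattices are regular.
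\end{example}

\section{Auxiliary properties of Carnot groups}\label{aux}

The two properties proved here explain the number $\varkappa$. We need the following result.

\begin{proposition}[{\cite[Corollary 1.12]{DPR}}]\label{DPR}
Let $T_1,\dots,T_k$ be finite $\R^k$-valued measures on $\R^k$ whose divergences are finite measures. Let $\theta$ be a Radon measure such that $\theta\ll|T_i|$ for all $i$ and the vectors $\frac{dT_i}{d|T_i|}(y)$ span $\R^k$ for $\theta$-a.e.\ $y$. Then $\theta$ is absolutely continuous with respect to the Lebesgue measure.
\end{proposition}

The point of the next statement is that the coefficients of the linear relation depend only on the value of the mapping.

\begin{proposition}\label{dep}
Let $\Omega\subset\G$ be a domain and $f\in W^1_{1,{\rm loc}}(\Omega;\R^k)$ with $k>\varkappa$. Then there is a Borel field $c:\R^k\to\R^k$ of unit vectors such that
$$
\sum_{i=1}^kc_i(f(x))\,\nabla_hf_i(x)=0\quad\text{for a.e.\ }x\in\Omega.
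$$
\end{proposition}

\begin{proof}
Take a finite measure $\mu_0$ equivalent to $dx$ on $\Omega$ and put $\theta=f_\#\mu_0$.

{\bf Step 1.} We show that $\theta$ is singular. By the Poincar\'e inequality and the resulting pointwise estimate by maximal functions \cite[Theorem 3.2 and Section 11]{HaK}, almost all of $\Omega$ is covered by countably many sets on which $f$ agrees with Lipschitz mappings $g:\G\to\R^k$. Each $g$ is Pansu differentiable a.e.\ \cite{P}. So it suffices to check that $|g(Z)|=0$ for every bounded set $Z$ of differentiability points.

Observe that $k>n$ and $k\ge\nu$. The image of the Pansu differential at $x\in Z$ has dimension at most $n$. Thus $g(B(x,5r))$ lies within $o(r)$ of an $n$-dimensional disk of radius $O(r)$, and $|g(B(x,5r))|=o(r^k)=o(r^\nu)$. Given $\varepsilon>0$, the $5r$-covering lemma yields disjoint balls $B(x_i,r_i)$ with $x_i\in Z$ and $r_i<1$ such that $|g(Z)|\le\varepsilon\sum_ir_i^\nu$. The sum is at most the measure of the $1$-neighborhood of $Z$. Hence $|g(Z)|=0$.

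{\bf Step 2.} Fix a countable set $\mathcal D\subset C_0^\infty(\Omega)$ which separates locally summable functions. For $\psi\in\mathcal D$ and $1\le j\le n$ consider the finite vector measure $T_{\psi,j}=f_\#(\psi\,X_jf\,dx)$. It has a density $\tau_{\psi,j}$ with respect to $\theta$. For $h\in C_0^\infty(\R^k)$,
$$
\int_{\R^k}\nabla h\cdot dT_{\psi,j}=\int_\Omega\psi\,X_j(h\circ f)\,dx=-\int_\Omega(h\circ f)\,X_j\psi\,dx,
$$
so the divergence of $T_{\psi,j}$ is a finite measure.

Suppose that the vectors $\tau_{\psi,j}(y)$ span $\R^k$ on a set of positive $\theta$-measure. Then some fixed $k$ of them do so on a Borel set $A$ with $\theta(A)>0$. Proposition~\ref{DPR}, applied to the restriction of $\theta$ to $A$, contradicts Step~1. Therefore, there is a Borel unit field $c$ orthogonal $\theta$-a.e.\ to all $\tau_{\psi,j}$. This means that $\int_\Omega\psi\,(c\circ f)\cdot X_jf\,dx=0$ for all $\psi\in\mathcal D$ and all $j$, and the claim follows.
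\end{proof}

In dimension $\varkappa$, Step~1 fails. We show this by the classical occupation density argument for random series; compare \cite{Kah}.

\begin{proposition}\label{random}
For every ball $B\subset\G$ of radius at most $1/2$ there is a Lipschitz mapping $\Theta:\G\to\R^\varkappa$ with first coordinate $x_1$ such that the measure $\Theta_\#(\chi_B\,dx)$ is absolutely continuous.
\end{proposition}

\begin{proof}
For an abelian group take the identity. Otherwise put $l=\varkappa-1=\nu-2$ and choose $\alpha>1$ with $\alpha l<\nu-1$. Let $Z_j$ be a maximal $2^{-j}$-separated subset of $\G$, and let $\xi_{j,z}$ be independent random vectors distributed uniformly in $[0;1]^l$. Put
$$
h(x)=\sum_{j\ge0}2^{-\alpha j}\sum_{z\in Z_j}\big(2-2^jd_{cc}(x,z)\big)^+\xi_{j,z},\qquad\Theta(x)=(x_1,h(x)).
$$
For fixed $j$ the supports of the summands have bounded overlap. So the $j$th term is $C2^{(1-\alpha)j}$-Lipschitz, and $\Theta$ is Lipschitz.

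Given distinct $x,x'\in B$, choose $j$ with $3\cdot2^{-j}\le d_{cc}(x,x')<6\cdot2^{-j}$ and $z\in Z_j$ with $d_{cc}(x,z)\le2^{-j}$. The coefficient of $\xi_{j,z}$ in $h(x)-h(x')$ is at least $2^{-\alpha j}$. Conditioning on the other vectors, we get
$$
\mathsf P\big(|h(x)-h(x')|<\varepsilon\big)\le C\varepsilon^l\,d_{cc}(x,x')^{-\alpha l}.
$$
By translation and dilation, $|\{x'\in B(x,r)\mid|x_1'-x_1|<\varepsilon\}|\le C\varepsilon r^{\nu-1}$. Summing over dyadic annuli around $x$, we obtain for $\theta=\Theta_\#(\chi_B\,dx)$ the bound
$$
\mathsf E\int\theta(B(y,\varepsilon))\,d\theta(y)\le C\varepsilon^{l+1}\sum_{j\ge0}2^{j(\alpha l-\nu+1)}\le C'\varepsilon^\varkappa.
$$
By Fatou's lemma, almost surely $\liminf_{\varepsilon\to0}\varepsilon^{-\varkappa}\theta(B(y,\varepsilon))<\infty$ for $\theta$-a.e.\ $y$. Such a measure is absolutely continuous \cite[Theorem 2.12]{Mat}.
\end{proof}

\section{A functional description of the composition operator}\label{secmain}

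Consider an admissible mapping $\varphi:\Omega\to Y$ and function lattices $E$ on $\Omega$ and $F$ on $Y$. Denote by $\|\varphi^*\|$, $\|\varphi^*\|_{\rm forms}$, and $\|T_\varphi\|$ the least constants $C$ in the respective inequalities
\begin{align*}
\|\D u\mid E\|&\le C\,\|\lip u\mid F\|&&\text{for all }u\in\Lip_b(Y),\\
\|\,|\varphi^*\omega|\mid E\|&\le C\,\|\,|\omega|\mid F\|&&\text{for all forms }\omega,\\
\|\,\ug\,(g\circ\varphi)\mid E\|&\le C\,\|g\mid F\|&&\text{for all Borel }g\ge0.
\end{align*}
The value is $\infty$ if there is no finite constant.

\begin{theorem}\label{main}
Let $\varphi$ be an admissible mapping of a metric measure space $\Omega$ into a separable metric space $Y$. Let $E$ be a function lattice on $\Omega$ and $F$ a regular function lattice on $Y$.
\begin{itemize}
\item[\rm(1)] We have $\|\varphi^*\|=\|\varphi^*\|_{\rm forms}\le\|T_\varphi\|$.
\item[\rm(2)] If $\varphi$ is injective outside a null set, then $\|\varphi^*\|=\|T_\varphi\|$.
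\item[\rm(3)] If $\Omega$ is a domain in a Carnot group $\G$ and $E$ is normed, then
$$
\|\varphi^*\|\le\|T_\varphi\|\le\varkappa(\G)\,\|\varphi^*\|.
$$
For every $\G$ and every domain $\Omega\subset\G$, the constant $\varkappa(\G)$ is the least one valid for all $Y$, $\varphi$, $E$, and $F$.
\end{itemize}
\end{theorem}

The proof uses three lemmas, in which $\varphi$ is admissible. The first one glues Lipschitz functions along arbitrary Borel sets.

\begin{lemma}\label{glue}
Consider finitely or countably many disjoint Borel sets $A_i\subset Y$, bounded open sets $V_i\supset A_i$, functions $v_i\in\Lip(Y)$, and numbers $\eta_i>0$. There are functions $u_k\in\Lip_b(Y)$ such that
\begin{itemize}
\item[\rm(a)] for every $i$ and a.e.\ $x\in\varphi^{-1}(A_i)$, we have $\D u_k(x)=\D v_i(x)$ for all large $k$;
\item[\rm(b)] $\lip u_k\le\sup_i\chi_{V_i}\max\{\lip v_i,\eta_i\}$ everywhere;
\item[\rm(c)] $\Lip(u_k)\le\sup_i\max\{\Lip(v_i),\eta_i\}$ and $\dist(\spt u_k,Y\setminus\bigcup_iV_i)>0$.
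\end{itemize}
\end{lemma}

\begin{proof}
Take a finite measure $\mu_0$ equivalent to $\mu$ and put $m=\varphi_\#\mu_0$. Fix $k$ and consider only the indices $i\le k$.

{\bf Step 1.} We separate the sets. Since $m$ is a finite Borel measure on a metric space, there are closed sets $C_i'\subset A_i$ with $\sum_im(A_i\setminus C_i')<2^{-k}$. The set $R_i=(Y\setminus V_i)\cup\bigcup_{j\ne i}C_j'$ is closed and disjoint from $C_i'$. Hence the sets
$$
C_i=\{y\in C_i'\mid\dist(y,R_i)\ge2\delta\}
$$
increase to $C_i'$ as $\delta\downarrow0$. Fix $\delta>0$ with $\sum_im(A_i\setminus C_i)<2^{-k}$.

{\bf Step 2.} We fold the functions. For $a>0$ the function $\saw_a(t)=\dist(t,2a\mathbb Z)$ takes values in $[0;a]$ and is piecewise linear with slopes $\pm1$. Put
$$
w_i=\min\big\{\saw_{\eta_i\delta}\circ v_i,\ \eta_i(\delta-\dist(\cdot,C_i))^+\big\},\qquad u_k=\max_{i\le k}w_i.
$$
The function $w_i\ge0$ vanishes in the $\delta$-neighborhood of $R_i$. The slope of a finite maximum or minimum does not exceed the largest of the slopes, and the same holds for Lipschitz constants. This gives (b) and (c).

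On $C_i$ we have $u_k=w_i=\saw_{\eta_i\delta}\circ v_i$. So $C_i$ is covered by countably many sets on which $u_k=\pm v_i+{\rm const}$. By \eqref{loc}, $\D u_k=\D v_i$ a.e.\ on $\varphi^{-1}(C_i)$. The exceptional set $\bigcup_{i\le k}\varphi^{-1}(A_i\setminus C_i)$ has $\mu_0$-measure less than $2^{-k}$, and the Borel--Cantelli lemma yields (a).
\end{proof}

\begin{lemma}\label{real}
Let $\omega$ be a form, let $G:Y\to[0;\infty]$ be lower semicontinuous, and put $A=\{|\omega|<G\}$. There are functions $u_k\in\Lip_b(Y)$ with $\lip u_k\le G$ everywhere such that, for a.e.\ $x\in\varphi^{-1}(A)$,
$$
\D u_k(x)=|\varphi^*\omega|(x)\quad\text{for all large }k.
$$
\end{lemma}

\begin{proof}
Adding a term with the zero function, assume that the sets occurring in $\omega$ cover $Y$. The set $A$ is the union of the sets $\{|\omega|<c<G\}$ over rational $c>0$. By Lemma~\ref{dec} and \eqref{loc}, we can therefore split $A$ into countably many bounded Borel sets $A_i$ and find $c_i>0$ and $c_i$-Lipschitz functions $v_i$ such that
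$$
A_i\subset\{G>c_i\},\qquad|\varphi^*\omega|=\D v_i\ \text{ a.e.\ on }\varphi^{-1}(A_i).
$$
The set $\{G>c_i\}$ is open. Let $V_i$ be its intersection with a ball containing $A_i$, and apply Lemma~\ref{glue} with $\eta_i=c_i$. Then $\lip u_k\le\sup_ic_i\chi_{V_i}\le G$.
\end{proof}

\begin{lemma}\label{select}
Suppose that either $\varphi$ is injective outside a null set and $N=1$, or $\Omega$ is a domain in $\G$ and $N=\varkappa$. For any $v_1,\dots,v_M\in\Lip_b(Y)$ there are $N$ forms $\omega_j=\sum_{l=1}^M\chi_{A_{jl}}dv_l$ such that
\begin{equation}\label{sel}
\max_{l\le M}\D v_l\le\sum_{j=1}^N|\varphi^*\omega_j|\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
In the first case, split a set of full measure on which $\varphi$ is injective into measurable sets $\Omega_l$ so that the maximum equals $\D v_l$ on $\Omega_l$. By Lusin's theorem, $\Omega_l$ is exhausted up to a null set by countably many compact subsets on which $\varphi$ is continuous. Let $A_{1l}$ be the union of their images. These sets are $\sigma$-compact and disjoint, and \eqref{sel} holds.

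In the second case put $f_l=v_l\circ\varphi$. Choose a finite measure $\mu_0$ equivalent to $dx$ with all $|\nabla_hf_l|\in L_2(\mu_0)$, and put $m=\varphi_\#\mu_0$. Let $\Gamma_{il}$ be the density of $\varphi_\#(\langle\nabla_hf_i,\nabla_hf_l\rangle\mu_0)$ with respect to $m$. For every bounded Borel field $c:Y\to\R^M$,
\begin{equation}\label{gram}
\int_\Omega\Big|\sum_l(c_l\circ\varphi)\nabla_hf_l\Big|^2d\mu_0=\int_Y\langle\Gamma c,c\rangle\,dm.
\end{equation}
In particular, the matrix $\Gamma(y)$ is positive semidefinite for $m$-a.e.\ $y$.

Apply Proposition~\ref{dep} to any $\varkappa+1$ of the functions $f_l$. The resulting coefficients are Borel functions of $\varphi(x)$, so by \eqref{gram} the corresponding principal minor of $\Gamma$ vanishes a.e. After a change on an $m$-null set, $\Gamma(y)$ is thus everywhere a positive semidefinite matrix of rank at most $\varkappa$.

We now argue as in Auerbach's lemma. Among the sets $I\subset\{1,\dots,M\}$ of cardinality $\operatorname{rank}\Gamma(y)$, let $I(y)$ be the first, in some fixed order, with the largest principal minor. Regard $\Gamma(y)$ as the Gram matrix of vectors $e_1,\dots,e_M$. Then
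$$
e_l=\sum_{i\in I(y)}c_{li}(y)e_i,
$$
where $I(y)$ and, by Cramer's rule, $c_{li}(y)$ are Borel functions of $y$. Replacing $e_i$ by $e_l$ multiplies the Gram determinant by $c_{li}^2$. Hence $|c_{li}|\le1$ by maximality. By \eqref{gram},
$$
\nabla_hf_l(x)=\sum_{i\in I(\varphi(x))}c_{li}(\varphi(x))\nabla_hf_i(x)\quad\text{a.e.},
$$
so that $\max_l\D v_l(x)\le\sum_{i\in I(\varphi(x))}\D v_i(x)$. It remains to let $A_{jl}$ be the set of $y$ for which $l$ is the $j$th element of $I(y)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
{\bf Step 1.} We prove (1). Taking $\omega=du$ gives $\|\varphi^*\|\le\|\varphi^*\|_{\rm forms}$. Conversely, assume that $\|\varphi^*\|<\infty$. Fix a form $\omega$, a ball $B$, and a number $L$, and put $A=B\cap\{|\omega|\le L\}$. If $G\ge0$ is lower semicontinuous and $G>\chi_A|\omega|$ on $B$, then Lemma~\ref{real} and the Fatou property give
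$$
\|(\chi_A\circ\varphi)|\varphi^*\omega|\mid E\|\le\liminf_k\|\D u_k\mid E\|\le\|\varphi^*\|\,\|G\mid F\|.
$$
Since $F$ is regular, the left-hand side is at most $\|\varphi^*\|\,\|\,|\omega|\mid F\|$. Letting $B\uparrow Y$ and $L\to\infty$, we obtain $\|\varphi^*\|_{\rm forms}\le\|\varphi^*\|$.

If $\|T_\varphi\|<\infty$, then $T_\varphi\chi_B$ is finite a.e.\ for every ball $B$. So $\ug<\infty$ a.e., and \eqref{chain} yields $\|\varphi^*\|\le\|T_\varphi\|$.

{\bf Step 2.} We prove that $\|T_\varphi\|\le N\|\varphi^*\|$, where $N=1$ in (2) and $N=\varkappa$ in (3). Apply Lemma~\ref{select} to the first $M$ functions in \eqref{seq}; then $|\omega_j|\le1$. For a simple Borel function $g\ge0$, Step~1 gives
$$
\Big\|(g\circ\varphi)\max_{l\le M}\D v_l\Bigm|E\Big\|\le\sum_{j=1}^N\|\,|\varphi^*(g\omega_j)|\mid E\|\le N\|\varphi^*\|\,\|g\mid F\|.
$$
Let $M\to\infty$, and then approximate an arbitrary Borel function from below by simple ones. The Fatou property of $E$ and the monotonicity of $F$ give the claim.

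{\bf Step 3.} We prove that $\varkappa$ is optimal. Take $Y=\R^\varkappa$ with the maximum norm, $F=\ell_\infty(Y)$, and $E=L_1(\Omega)$. Choose disjoint balls $B_1,\dots,B_\varkappa\Subset\Omega$ of the same radius, at most $1/2$, and denote their measure by $b$. Permuting the coordinates in Proposition~\ref{random}, find Lipschitz mappings $\Theta^i:\G\to\R^\varkappa$ such that $\Theta^i_i(x)=x_1$ and $\Theta^i_\#(\chi_{B_i}dx)$ is absolutely continuous. For $t\ge1$ define $\psi^{i,t}:\G\to[0;1]^\varkappa$ by
$$
\psi^{i,t}_i=\saw_1(t\,\Theta^i_i),\qquad\psi^{i,t}_j=\saw_1(\sqrt t\,\Theta^i_j)\quad\text{for }j\ne i.
$$

As $\min_jt_j\to\infty$, the image of a measure $\rho\,dy$ with $\rho\in L_1(\R^\varkappa)$ under $y\mapsto(\saw_1(t_jy_j))_j$ converges in total variation to $(\int\rho)\chi_{[0;1]^\varkappa}\,dy$. This is clear for characteristic functions of boxes and follows in general by density. Hence $\psi^{i,t}_\#(\chi_{B_i}dx)\to b\,\chi_{[0;1]^\varkappa}\,dy$ in total variation.

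Fix $\varepsilon>0$ and Lipschitz functions $0\le\zeta_i\le1$ supported in $B_i$ with $|\{\zeta_i=1\}|>b-\varepsilon$. Put $\varphi_t=\sum_i\zeta_i\psi^{i,t}$. Testing with the $i$th coordinate shows that $|\nabla_0\varphi_t|\ge t$ a.e.\ on $\{\zeta_i=1\}$. Therefore,
$$
\|T_{\varphi_t}\|\ge t\varkappa(b-\varepsilon).
$$
On the other hand, a smooth $1$-Lipschitz function $u$ on $Y$ satisfies $\sum_i|\partial_iu|\le1$. Hence $|\nabla_h(u\circ\varphi_t)|\le t\,|\partial_iu|\circ\varphi_t+C\sqrt t$ a.e.\ on $B_i$, with $C$ independent of $u$ and $t$. So, uniformly in $u$ as $t\to\infty$,
$$
\frac1t\int_\Omega|\nabla_h(u\circ\varphi_t)|\,dx\le\sum_i\int_{B_i}|\partial_iu|\circ\psi^{i,t}\,dx+\varkappa\varepsilon+o(1)\le b+\varkappa\varepsilon+o(1).
$$
By mollification and lower semicontinuity, the bound $b+\varkappa\varepsilon+o(1)$ holds for all $1$-Lipschitz $u$. Since $\Lip(u)=\sup\lip u$ on $Y$, we conclude that
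$$
\liminf_{t\to\infty}\frac{\|T_{\varphi_t}\|}{\|\varphi_t^*\|}\ge\varkappa\,\frac{b-\varepsilon}{b+\varkappa\varepsilon}.
$$
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{remark}\label{upper}
The small class $\Lip_b(Y)$ of test functions costs nothing. If $\varphi$ is admissible and continuous, then $u\circ\varphi\in S(\Omega)$ for all locally Lipschitz $u$, and claim (1) with $\omega=du$ gives \eqref{mainineq} for them with the same constant.

For homeomorphisms we can also replace slopes by upper gradients. Assume that $E\subset L_{s,{\rm loc}}(\Omega)$ and $\|T_\varphi\|<\infty$. Then $\ug\in L_{s,{\rm loc}}(\Omega)$ is an $s$-weak upper gradient of the continuous functions $d(\varphi(\cdot),z)$, where $z$ runs over a countable dense set. Hence for $s$-a.e.\ curve $\gamma$ parametrized by arc length, $\varphi\circ\gamma$ is absolutely continuous with speed at most $\ug\circ\gamma$. So if $g$ is an upper gradient of a Borel function $u$ on $Y$, then $T_\varphi g$ is an $s$-weak upper gradient of $u\circ\varphi$. Since the slope of a Lipschitz function is an upper gradient, claim (2) shows that $\varphi^*$ has norm $\|T_\varphi\|$ on the whole space of Borel functions with the seminorm $\inf_g\|g\mid F\|$.
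\end{remark}

We close the section by examining the regularity assumption. Without it, even the equivalence of boundedness fails for diffeomorphisms.

\begin{example}\label{counter}
Take $\Omega=(0;1)\times(0;\infty)$, $Y=(0;1)\times(1;\infty)$, $\varphi(x)=(x_1,e^{x_2})$, and $E=L_\infty(\Omega)$. Let $K\subset(0;1)$ be a nowhere dense compact set of positive measure. Put $\|g\mid F\|=\operatorname{ess\,sup}wg$, where $w(y)=1$ for $y_1\in K$ and $w(y)=y_2$ otherwise.

If $\|\lip u\mid F\|\le1$, then $|\partial_1u|\le1$ a.e., and $|u(y_1,a)-u(y_1,b)|\le|\log(a/b)|$ for a.e.\ $y_1\notin K$. By continuity the last inequality holds for all $y_1$. Hence $\|\varphi^*\|\le\sqrt2$. However, $g(y)=\chi_K(y_1)$ has norm $1$, while $T_\varphi g(x)=e^{x_2}\chi_K(x_1)$ is not essentially bounded.
\end{example}

For irregular lattices the operator $T_\varphi$ has to be relaxed. Let $R_\varphi g$ be the least measurable function which majorizes a.e.\ each $\D u$ with $u\in\Lip_b(Y)$ and $\lip u\le g$. Let $\|R_\varphi\|$ be the least constant in $\|R_\varphi g\mid E\|\le C\|g\mid F\|$.

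\begin{theorem}\label{relaxed}
With $R_\varphi$ in place of $T_\varphi$, the equality in claim {\rm(2)} and the inequalities in claim {\rm(3)} of Theorem~{\rm\ref{main}} hold for every normed lattice $F$, regular or not.
\end{theorem}

\begin{proof}
Since $\D u\le R_\varphi(\lip u)$, we have $\|\varphi^*\|\le\|R_\varphi\|$. Conversely, write $R_\varphi g=\sup_l\D v_l$ with $v_l\in\Lip_b(Y)$ and $\lip v_l\le g$. Apply Lemma~\ref{select} to $v_1,\dots,v_M$. For a ball $B$ and $\eta>0$, apply Lemma~\ref{glue} to the sets $A_{jl}\cap B$ with $j$ fixed, $V_l=B$, and $\eta_l=\eta$. The resulting functions satisfy $\lip u_k\le g+\eta\chi_B$, whence
$$
\|(\chi_B\circ\varphi)|\varphi^*\omega_j|\mid E\|\le\|\varphi^*\|\big(\|g\mid F\|+\eta\|\chi_B\mid F\|\big).
$$
Let $\eta\to0$ and then $B\uparrow Y$. Summing over $j$ and letting $M\to\infty$ gives $\|R_\varphi\|\le N\|\varphi^*\|$.
\end{proof}

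\section{Applications to homogeneous Sobolev, Orlicz--Sobolev, and Sobolev--Lorentz spaces}\label{appl}

In this section $\varphi$ is an admissible mapping of a metric measure space $\Omega$ into $Y$, and $\lambda$ is a Borel measure on $Y$, finite on balls. Say that $\varphi$ has \emph{finite distortion} if $\ug=0$ a.e.\ on the preimage of every $\lambda$-null Borel set. By \eqref{loc}, $\ug$ always vanishes a.e.\ on the preimage of a point.

For a homeomorphism $\varphi$ of $\Omega$ onto $Y$, the Lebesgue decomposition gives a Borel function $J$ and a $\mu$-null Borel set $\Sigma$ such that
\begin{equation}\label{Jac}
\lambda(\varphi(Z))=\int_ZJ\,d\mu\quad\text{for all Borel }Z\subset\Omega\setminus\Sigma.
\end{equation}
Finite distortion then means that $\ug=0$ a.e.\ on $\{J=0\}$. The \emph{distortion function} is $K_p=\ug/J^{1/p}$ where $J>0$, and $K_p=0$ elsewhere.

\subsection{Lebesgue norms}

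For $1\le q<\infty$ and a Borel set $A\subset Y$ put
$$
\Psi_q(A)=\sup\sum_i\int_{\varphi^{-1}(A_i)}(\D v_i)^q\,d\mu,
$$
where the supremum is over the countable Borel partitions $\{A_i\}$ of $A$ and the $1$-Lipschitz functions $v_i$. This is the usual formula for the least upper bound of a family of measures. Thus $\Psi_q$ is the least Borel measure majorizing all $\varphi_\#((\D v)^q\mu)$ with $\Lip(v)\le1$. Note that $\Psi_q\ll\lambda$ if and only if $\varphi$ has finite distortion. Define $\Phi$ by \eqref{Phi}, with $\int_\Omega(\D u)^qd\mu$ as the integral.

\begin{theorem}\label{Leb}
Let $E=L_q(\Omega)$ with $1\le q<\infty$.
\begin{itemize}
\item[\rm(1)] $\Phi(V)=\Psi_q(V)$ for every open set $V\subset Y$.
\item[\rm(2)] For every regular lattice $F$, the norm $\|\varphi^*\|$ is the least constant in the inequality $\|g\mid L_q(\Psi_q)\|\le C\|g\mid F\|$.
\item[\rm(3)] Let $F=L_p(\lambda)$ with $q\le p<\infty$, and $\frac1\sigma=\frac1q-\frac1p$. Then $\varphi^*$ is bounded if and only if $\varphi$ has finite distortion and $H_q=(d\Psi_q/d\lambda)^{1/q}$ lies in $L_\sigma(\lambda)$. In this case
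$$
\|\varphi^*\|=\|H_q\mid L_\sigma(\lambda)\|.
$$
\item[\rm(4)] Let $F=L_p(\lambda)$ with $1\le p<q$. Then $\varphi^*$ is bounded if and only if $\ug=0$ a.e.
\end{itemize}
\end{theorem}

\begin{proof}
(1) If $u$ is a test function in \eqref{Phi}, then $\D u=0$ a.e.\ outside $\varphi^{-1}(V)$. So $\Phi(V)\le\Psi_q(V)$. Conversely, take a Borel partition $\{A_i\}$ of $V$, which we may refine to consist of bounded sets, and $1$-Lipschitz functions $v_i$. Lemma~\ref{glue} with $V_i\subset V$ and $\eta_i=1$ provides test functions $u_k$ for $\Phi(V)$. By Fatou's lemma, $\sum_i\int_{\varphi^{-1}(A_i)}(\D v_i)^qd\mu\le\Phi(V)$.

(2) Denote the least constant by $C_0$. For a simple function $g$, apply the definition of $\Psi_q$ to its level sets. This shows that $\int g^qd\Psi_q$ is at most the supremum of $\int|\varphi^*\omega|^qd\mu$ over the forms with $|\omega|\le g$. Theorem~\ref{main}(1) and monotone convergence give $C_0\le\|\varphi^*\|$.

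Conversely, let $C_0<\infty$, so that $\Psi_q$ is finite on balls. Take $u\in\Lip_b(Y)$ supported in a ball $B$. By Lemma~\ref{dec}, $\int_{\varphi^{-1}(A)}(\D u)^qd\mu\le c^q\Psi_q(A)$ for Borel sets $A\subset\{\lip u<c\}$. Summing over the sets $B\cap\{j\varepsilon\le\lip u<(j+1)\varepsilon\}$, we get
$$
\int_\Omega(\D u)^qd\mu\le\int_B(\lip u+\varepsilon)^q\,d\Psi_q.
$$
Letting $\varepsilon\to0$ gives $\|\varphi^*\|\le C_0$.

(3) If $\varphi^*$ is bounded, then (2) yields
\begin{equation}\label{ac}
\Psi_q(A)\le\|\varphi^*\|^q\lambda(A)^{q/p},
\end{equation}
so $\Psi_q\ll\lambda$. When $\Psi_q\ll\lambda$, the constant $C_0$ is the norm of multiplication by $H_q$ from $L_p(\lambda)$ to $L_q(\lambda)$. It equals $\|H_q\mid L_\sigma(\lambda)\|$ by H\"older's inequality and its converse.

(4) Let $\varphi^*$ be bounded. The measure $\Psi_q$ vanishes on the countable set of atoms of $\lambda$. A bounded Borel set $A$ without atoms splits into $k$ parts of equal $\lambda$-measure. By \eqref{ac}, which is valid here too, $\Psi_q(A)\le\|\varphi^*\|^qk^{1-q/p}\lambda(A)^{q/p}\to0$. Thus $\Psi_q=0$, that is, $\ug=0$ a.e. The converse is obvious.
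\end{proof}

In the two cases of Lemma~\ref{select}, that lemma and \eqref{seq} give
\begin{equation}\label{two}
\Psi_q(A)\le\int_{\varphi^{-1}(A)}\ug^q\,d\mu\le N^q\,\Psi_q(A).
\end{equation}
With $N=1$, claim (1) therefore extends Theorem~\ref{old} to all a.e.\ injective measurable mappings of all metric measure spaces. With $N=\varkappa$ it gives a quantitative form, for Carnot groups, of the results of \cite{T,O}. The next corollary extends the norm formula of \cite[Theorem 5.1]{PV} in two directions. Here $D_h\varphi$ is the horizontal differential and $\widehat D\varphi$ is its extension to the Lie algebra.

\begin{corollary}\label{explicit}
Let $F=L_p(\lambda)$ and $E=L_q(\Omega)$, where $1\le q\le p<\infty$.
\begin{itemize}
\item[\rm(a)] For a homeomorphism with finite distortion, $\|\varphi^*\|=\|K_p\mid L_\sigma(\Omega)\|$.
\item[\rm(b)] Let $\Omega$ and $Y$ be domains in $\G$, let $\lambda$ be the Haar measure, and let $\varphi\in W^1_{1,{\rm loc}}(\Omega;\G)$ take values in $Y$. Then $\varphi$ has finite distortion if and only if $D_h\varphi=0$ a.e.\ on $Z=\{\det\widehat D\varphi=0\}$. In this case, for a suitable null set $\Sigma\subset\Omega$ and a.e.\ $y\in Y$,
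$$
H_q(y)^q=\sup_{\xi\in\mathfrak g_1,\,|\xi|=1}\ \sum_{x\in\varphi^{-1}(y)\setminus(\Sigma\cup Z)}\frac{|D_h\varphi(x)^T\xi|^q}{|\det\widehat D\varphi(x)|}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
(a) By \eqref{two} and \eqref{Jac}, we can take $H_q^q\circ\varphi=\ug^q/J$ on $\{J>0\}\setminus\Sigma$ and zero elsewhere. Changing variables and using $1-\sigma/q=-\sigma/p$ gives the claim for $q<p$. For $q=p$ we have $H_q\circ\varphi=K_p$ a.e.

(b) Let $\Psi'$ be the least upper bound of the measures $\varphi_\#(|D_h\varphi^T\xi|^qdx)$, where $\xi$ runs over a countable dense subset of the unit sphere of $\mathfrak g_1$. The mapping $\varphi$ is absolutely continuous on almost all lines and has horizontal partial derivatives \cite[Section 2.2]{PV}. Hence $\nabla_h(v\circ\varphi)=D_h\varphi^T(\nabla_hv\circ\varphi)$ for smooth Lipschitz $v$. Taking $v(y)=\sum_j\xi_jy_j$ gives $\Psi'\le\Psi_q$.

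An arbitrary $1$-Lipschitz function $v$ extends to $\G$ and is a locally uniform limit of its smooth $1$-Lipschitz mollifications $v_k$; we may assume that $v$ is bounded, by truncation and \eqref{loc}. Let $m=\varphi_\#\mu_0$, where $\mu_0$ is finite and equivalent to $dx$. A subsequence of $\nabla_hv_k$ converges weakly$^*$ in $L_\infty(m)$ to a Borel field $\zeta$ with $|\zeta|\le1$. Since $\varphi_\#(\psi D_h\varphi\,dx)\ll m$ for $\psi\in C_0^\infty(\Omega)$, passing to the limit in the sense of distributions gives
$$
\nabla_h(v\circ\varphi)=D_h\varphi^T(\zeta\circ\varphi).
$$
Approximating the direction of $\zeta$ by countably-valued fields and using Fatou's lemma, we get $\varphi_\#((\D v)^qdx)\le\Psi'$. Thus $\Psi_q=\Psi'$, and also $\ug=|D_h\varphi|$ a.e.

The change-of-variable formula \cite{V00} provides a null set $\Sigma$ such that
$$
\int_\Omega f\,|\det\widehat D\varphi|\,dx=\int_\G\sum_{x\in\varphi^{-1}(y)\setminus\Sigma}f(x)\,dy
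$$
for all measurable $f\ge0$. It shows that $\varphi(Z\setminus\Sigma)$ is null and that almost all of the preimage of a null set lies in $Z$. This proves the claim about finite distortion. It also shows that the sum in the statement is the density of $\varphi_\#(|D_h\varphi^T\xi|^qdx)$. The sum is lower semicontinuous in $\xi$, so its supremum over a dense set equals that over the sphere.
\end{proof}

\subsection{Musielak--Orlicz norms}\label{secOrl}

Let $\mathcal A:Y\times[0;\infty)\to[0;\infty)$ and $\mathcal B:\Omega\times[0;\infty)\to[0;\infty)$ be Borel functions which are convex in $t$, vanish at $t=0$, and tend to infinity as $t\to\infty$. Assume that each $\mathcal A(\cdot,t)$ is $\lambda$-integrable on balls. Take for $F$ and $E$ the corresponding Luxemburg norms; for instance,
$$
\|g\mid F\|=\inf\Big\{c>0\Bigm|\int_Y\mathcal A(y,g(y)/c)\,d\lambda\le1\Big\}.
$$
This includes Orlicz, variable exponent, and double phase spaces. No $\Delta_2$-condition is imposed.

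If $\varphi$ has finite distortion, then $\varphi_\#(\mathcal B(\cdot,t\ug)\mu)$ has a density $\mathcal B_\varphi(\cdot,t)$, with values in $[0;\infty]$, with respect to $\lambda$. For $c>0$ put
$$
\Lambda(c)=\int_Y\sup_{t\in\mathbb Q,\,t\ge0}\big(\mathcal B_\varphi(y,t/c)-\mathcal A(y,t)\big)\,d\lambda(y).
$$
For a homeomorphism, \eqref{Jac} turns this into
$$
\Lambda(c)=\int_\Omega\sup_{t\ge0}\Big(\mathcal B\big(x,t\ug(x)/c\big)-\mathcal A(\varphi(x),t)J(x)\Big)\,d\mu(x).
$$

\begin{theorem}\label{Orl}
Suppose that either $\varphi$ is injective outside a null set and $N=1$, or $\Omega$ is a domain in $\G$ and $N=\varkappa$. The operator $\varphi^*$ is bounded if and only if $\varphi$ has finite distortion and $\Lambda(c)\le1$ for some $c>0$. If $c_*$ is the infimum of such $c$, then
$$
c_*/N\le\|\varphi^*\|\le2c_*.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Example~\ref{reg}, it suffices to prove the criterion for $T_\varphi$, with the bounds $c_*\le\|T_\varphi\|\le2c_*$. We follow the classical argument for inclusions of Musielak--Orlicz spaces \cite[\S8]{Mus}.

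Let $\varphi$ have finite distortion and $\Lambda(c)\le1$. Then
\begin{equation}\label{mod}
\int_\Omega\mathcal B(x,T_\varphi g/c)\,d\mu\le\int_Y\mathcal A(y,g)\,d\lambda+1
\end{equation}
for simple rational-valued $g$, and by monotone convergence for all $g$. If $\|g\mid F\|\le1$, the right-hand side is at most $2$. Convexity gives $\|T_\varphi\|\le2c$.

Conversely, let $\|T_\varphi\|<c<\infty$. Testing on characteristic functions of null sets shows that the distortion is finite. Take a simple function $g$ with bounded support. To prove \eqref{mod} we may assume that $g=0$ at the atoms of $\lambda$, since this does not change $T_\varphi g$. The measure $\mathcal A(\cdot,g)\lambda$ then has no atoms and has finite mass $a$. Split $Y$ into $\lfloor a\rfloor+1$ Borel sets $A_i$ of mass at most $1$. Since $\|g\chi_{A_i}\mid F\|\le1$, each $\varphi^{-1}(A_i)$ contributes at most $1$ to the left-hand side of \eqref{mod}. This proves \eqref{mod} for $g$.

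Now let $g(y)$, for $y$ in a ball, maximize $\mathcal B_\varphi(y,t/c)-\mathcal A(y,t)$ over a finite set of rationals $t\ge0$ containing zero, and put $g=0$ outside the ball. Enlarging the finite set and the ball, we deduce from \eqref{mod} that $\Lambda(c)\le1$.
\end{proof}

\subsection{Lorentz norms}

The Lorentz functional $\|f\mid L_{p,r}(\mu)\|$ is the norm of $a\mapsto a\,\mu(\{f>a\})^{1/p}$ in $L_r((0;\infty),da/a)$. Below, the constants in $\asymp$ and $\lesssim$ depend only on $p$ and $r$.

\begin{theorem}\label{Lor}
Let $\varphi$ be an admissible homeomorphism of $\Omega$ onto $Y$. Take $F=L_{p,r}(\lambda)$ and $E=L_{p,r}(\mu)$, where $1\le p<\infty$ and $1\le r\le\infty$. For $k\in\mathbb Z$ put
$$
\Omega_k=\{2^k\le\ug<2^{k+1}\},\qquad a_k=\|K_p\mid L_\infty(\Omega_k)\|,
$$
with $a_k=0$ if $\mu(\Omega_k)=0$. The operator $\varphi^*$ is bounded if and only if $\ug<\infty$ a.e., $\varphi$ has finite distortion, and
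$$
(a_k)\in\ell_\tau,\qquad\frac1\tau=\Big|\frac1p-\frac1r\Big|.
$$
In this case $\|\varphi^*\|\asymp\|(a_k)\mid\ell_\tau\|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(2), which needs no triangle inequality, $\|\varphi^*\|=\|T_\varphi\|$. We may assume that the sets $\Omega_k$ are Borel. Put $t=r/p$, $\alpha_k=a_k^p$, and $\vartheta=\tau/p$, so that $1/\vartheta=|1-1/t|$. Write $\|\cdot\|_t$ for the quasinorm of $\ell_t$. We use the standard discretization, valid for a.e.\ finite $f\ge0$:
\begin{equation}\label{discr}
\|f\mid L_{p,r}(\mu)\|^p\asymp\big\|\big(2^{lp}\mu(\{2^l\le f<2^{l+1}\})\big)_{l\in\mathbb Z}\big\|_t.
\end{equation}

{\bf Step 1.} We prove sufficiency. For $g\in L_{p,r}(\lambda)$, $g\ge0$, put
$$
Y_{jk}=\{2^j\le g<2^{j+1}\}\cap\varphi(\Omega_k),\qquad b_{jk}=2^{jp}\lambda(Y_{jk}),\qquad b_j=\sum_kb_{jk}.
$$
By \eqref{discr}, $\|b\|_t\lesssim\|g\mid F\|^p$. On $\varphi^{-1}(Y_{jk})$ we have $T_\varphi g<2^{j+k+2}$ and $2^{kp}\le\alpha_kJ$ a.e., while $T_\varphi g=0$ a.e.\ outside these sets. By \eqref{Jac}, $2^{(j+k)p}\mu(\varphi^{-1}(Y_{jk}))\le\alpha_kb_{jk}$. Hence
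$$
\|T_\varphi g\mid E\|^p\lesssim\|e\|_t,\qquad e_l=\sum_{j+k=l}\alpha_kb_{jk}.
$$
If $t\le1$, then by H\"older's inequality
$$
\sum_le_l^t\le\sum_j\sum_k(\alpha_kb_{jk})^t\le\|\alpha\|_\vartheta^t\sum_jb_j^t.
$$
If $t>1$, then $\vartheta$ is the conjugate exponent, and every nonnegative $c\in\ell_\vartheta$ satisfies
$$
\sum_lc_le_l\le\sum_jb_j\Big(\sum_k\alpha_k^\vartheta c_{j+k}^\vartheta\Big)^{1/\vartheta}\le\|b\|_t\|\alpha\|_\vartheta\|c\|_\vartheta.
$$
In both cases $\|e\|_t\le\|\alpha\|_\vartheta\|b\|_t$, so $\|T_\varphi\|^p\lesssim\|\alpha\|_\vartheta=\|a\|_\tau^p$.

{\bf Step 2.} We prove necessity. If $\|T_\varphi\|<\infty$, then testing on balls and on null sets shows that $\ug<\infty$ a.e.\ and that the distortion is finite. Fix a finite set of indices $k$ with $\alpha_k>0$. For them fix numbers $0<\beta_k<\alpha_k$ and $b_k>0$, and integers $j_k$.

The set $(\Omega_k\setminus\Sigma)\cap\{K_p^p>\beta_k\}$ has positive measure. It contains no atoms, because $\ug$ vanishes at atoms. Hence, for a sufficiently small $\varepsilon>0$, it contains a Borel set $Z_k$ with
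$$
\mu(Z_k)=\varepsilon\beta_kb_k2^{-(j_k+k)p}.
$$
On $Z_k$ we have $J\le2^{(k+1)p}/\beta_k$, so $2^{j_kp}\lambda(\varphi(Z_k))\le2^p\varepsilon b_k$. The function $g=\sum_k2^{j_k}\chi_{\varphi(Z_k)}$ satisfies $T_\varphi g\ge2^{j_k+k}$ on $Z_k$. By \eqref{discr}, the choices $j_k=0$ and $j_k=-k$ give, respectively,
$$
\|(\beta_kb_k)\|_t\lesssim\|T_\varphi\|^p\|b\|_1,\qquad\|(\beta_kb_k)\|_1\lesssim\|T_\varphi\|^p\|b\|_t.
$$
Use the first estimate if $t\le1$ and the second if $t>1$. Since the $b_k$ are arbitrary, the converse of H\"older's inequality yields $\|\beta\|_\vartheta\lesssim\|T_\varphi\|^p$. It remains to let $\beta_k\uparrow\alpha_k$ and to enlarge the set of indices.
\end{proof}

\begin{remark}
For $r=p$ this is the familiar condition $K_p\in L_\infty$. For domains in $\G$ and $p=\nu$, the inequality $|\det\widehat D\varphi|\le|D_h\varphi|^\nu$ gives $a_k\ge1$ whenever $|\Omega_k|>0$. So if $r\ne\nu$, boundedness forces all but finitely many of the sets $\Omega_k$ to be null, and $\varphi$ is locally Lipschitz. This is the rigidity found in $\R^n$ by Hencl, Kleprl\'\i k, and Mal\'y \cite{HKM}, who proved that such a homeomorphism is locally bi-Lipschitz.
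\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} G.~Alberti, A Lusin type theorem for gradients, J. Funct. Anal. 100 (1991), 110--118.

\bibitem{Ba} V.~I.~Bakhtin, Criterion for the absolute continuity of curves in metric spaces, arXiv:2406.08941.

\bibitem{DPR} G.~De~Philippis and F.~Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{HaK} P.~Haj\l asz and P.~Koskela, Sobolev met Poincar\'e, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T.~Tyson, Sobolev Spaces on Metric Measure Spaces, Cambridge Univ. Press, 2015.

\bibitem{HK} S.~Hencl and L.~Kleprl\'\i k, Composition of $q$-quasiconformal mappings and functions in Orlicz--Sobolev spaces, Illinois J. Math. 56 (2012).

\bibitem{HKM} S.~Hencl, L.~Kleprl\'\i k, and J.~Mal\'y, Composition operator and Sobolev--Lorentz spaces $WL^{n,q}$, Studia Math. 221 (2014), 197--208.

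\bibitem{Kah} J.-P.~Kahane, Some Random Series of Functions, 2nd ed., Cambridge Univ. Press, 1985.

\bibitem{Kl} L.~Kleprl\'\i k, Composition operators on $W^1X$ are necessarily induced by quasiconformal mappings, Cent. Eur. J. Math. 12 (2014).

\bibitem{Mat} P.~Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge Univ. Press, 1995.

\bibitem{Me} A.~V.~Menovshchikov, Composition operators in Orlicz--Sobolev spaces, Siberian Math. J. 57 (2016).

\bibitem{MU} A.~Menovschikov and A.~Ukhlov, On mappings generating embedding operators in Sobolev classes on metric measure spaces, arXiv:2411.06435.

\bibitem{Mus} J.~Musielak, Orlicz Spaces and Modular Spaces, Lecture Notes in Math. 1034, Springer, 1983.

\bibitem{O} R.~D.~Oleinik, A relaxation to the post-composition approach to metric-valued Sobolev maps, arXiv:2610.04435.

\bibitem{OT} R.~D.~Oleinik and A.~I.~Tyulenev, Characterization of AC and Sobolev curves via Lipschitz post-compositions, arXiv:2408.08762.

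\bibitem{P} P.~Pansu, M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, Ann. of Math. 129 (1989), 1--60.

\bibitem{PV} S.~V.~Pavlov and S.~K.~Vodopyanov, Reshetnyak-class mappings and composition operators, Anal. Math. Phys. 15 (2025), article 143. Statements are numbered as in the arXiv version of July 2025.

\bibitem{Sb} D.~A.~Sboev, Composition operators between Sobolev spaces on metric measure spaces.~I, Sibirsk. Mat. Zh. 66:5 (2025), 951--969.

\bibitem{T} A.~I.~Tyulenev, A new insight into the Ambrosio--Reshetnyak approach to Sobolev maps, arXiv:2610.04384.

\bibitem{V00} S.~K.~Vodopyanov, $\mathcal P$-differentiability on Carnot groups in different topologies and related topics, in: Proceedings on Analysis and Geometry, Sobolev Institute Press, Novosibirsk, 2000, 603--670.

\bibitem{V22} S.~K.~Vodopyanov, Coincidence of set functions in quasiconformal analysis, Mat. Sb. 213:9 (2022), 3--33.

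\bibitem{V25} S.~K.~Vodopyanov, New properties of composition operators in Sobolev spaces on Riemannian manifolds, Sibirsk. Mat. Zh. 66:4 (2025), 596--612.

\bibitem{VS} S.~K.~Vodopyanov and D.~A.~Sboev, Change of variables for Sobolev functions on metric measure spaces, Russian Math. Surveys 80:5 (2025), 919--921.

\bibitem{VU98} S.~K.~Vodopyanov and A.~D.~Ukhlov, Sobolev spaces and $(P,Q)$-quasiconformal mappings of Carnot groups, Siberian Math. J. 39 (1998).

\bibitem{VU02} S.~K.~Vodopyanov and A.~D.~Ukhlov, Superposition operators in Sobolev spaces, Russian Math. (Iz. VUZ) 46:10 (2002), 9--31.

\bibitem{W} M.~Williams, Geometric and analytic quasiconformality in metric measure spaces, Proc. Amer. Math. Soc. 140 (2012), 1251--1266.

\end{thebibliography}

\end{document}
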